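# Non-abelian cubic vertices for gauge fields of arbitrary symmetry and depth in $(A)dS_d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-abelian cubic vertices of bosonic and fermionic gauge fields of arbitrary Young symmetry and depth in $(A)dS_d$, $d\ge4$. In the frame-like description such a field is a $p$-form valued in an irreducible module $Y$ of the isometry algebra. A vertex can be non-abelian only if all three fields are one-forms. The number of non-abelian vertices is then the multiplicity of the singlet in $Y_1\otimes Y_2\otimes Y_3$, and each has a representative of Yang–Mills form. This proves a conjecture of Boulanger, Ponomarev and Skvortsov, who established the count for totally symmetric massless bosons. We also give an explicit counting formula for partially-massless fields of all spins and depths. The proof realises each gauge field as a direct summand of a multiplet of Maxwell fields and uses no flat limit.

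## 1. Introduction

Fradkin and Vasiliev showed that massless higher-spin fields admit gravitational and other non-abelian cubic interactions on an anti-de Sitter background [1]. Vasiliev extended their construction to any dimension [2]. Boulanger, Ponomarev and Skvortsov then found that, for totally symmetric massless bosons in $d>4$, the non-abelian vertices are counted by a tensor product multiplicity [3]. They showed that their list is complete by comparing its flat limit with the classification of [4].

Two further statements were put forward in [3] without proof. The first is that the same count holds for all partially-massless and mixed-symmetry fields described by one-form connections. The second is that fields described by forms of higher degree have no such interactions. The method of [3] does not reach these cases. A partially-massless or mixed-symmetry field generally splits into several fields in the flat limit, and the Fradkin–Vasiliev ansatz requires a free action of a particular form.

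Our main result settles both statements for non-abelian vertices, and it includes fermions and $d=4$. Let $\mathfrak g$ be the isometry algebra.

**Theorem.** *Let $d\ge4$. Consider three free gauge fields $W_i$, of form degrees $1\le p_i\le d-3$, valued in irreducible finite-dimensional $\mathfrak g$-modules $Y_i$, with curvatures $R_i$. Consider all local covariant cubic vertices, of either parity and with any finite number of derivatives.*

1. *If some $p_i\ge2$, every vertex is abelian.*
2. *If $p_1=p_2=p_3=1$, the vertices modulo abelian ones are in one-to-one correspondence with the $\mathfrak g$-invariant trilinear forms $f$ on $Y_1\times Y_2\times Y_3$. The vertex associated with $f$ is*
$$
V_f=f_{\alpha\beta\gamma}\big(*R_1^\alpha\wedge W_2^\beta\wedge W_3^\gamma+*R_2^\beta\wedge W_3^\gamma\wedge W_1^\alpha+*R_3^\gamma\wedge W_1^\alpha\wedge W_2^\beta\big).\tag{1.1}
$$
3. *For any free action describing such one-form fields, $f$ is the induced bracket of Killing parameters, with one index lowered by a non-degenerate invariant form.*

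We call a vertex abelian if it is equivalent to one in which each term has at most one connection outside a curvature. This definition needs no action. Section 5 shows that, for any free action, it means that the gauge algebra is undeformed at lowest order.

For symmetric massless bosons, the gauge algebras and the cyclicity of their structure constants were analysed in the metric-like approach in [5]. Generating functions for the transverse-traceless part of partially-massless vertices were given in [6], and a conjecture about which of them are abelian was made in [5]. Particular cases are known for partially-massless fields of low spin [7, 8], for simple mixed-symmetry fields [9], and for massless bosons and fermions in four dimensions [10]. We know of no earlier classification for general depth or symmetry.

Several ingredients are borrowed. For symmetric massless fields, $*R$ is essentially the dual curvature of [2], where a cohomological complex for vertices was also introduced. The reduction to Maxwell fields uses the translation functors of representation theory [11], which also underlie the translation principle of conformal geometry and weight-shifting operators [12]. Lemma 1 below is a version of the cohomology computation for $SO(d,1)$ in [13]. The descent argument is modelled on the flat-space analysis of vectors and $p$-forms [14, 15].

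The paper is organised as follows. Section 2 describes the free fields, and Section 3 reduces the search for vertices to an algebraic problem. Section 4 solves that problem, proving parts 1 and 2. Section 5 proves part 3. Section 6 evaluates the multiplicities for partially-massless fields, and Section 7 concludes. Two technical steps are given in the Appendix.

## 2. Free fields

We work over $\mathbb C$, so that de Sitter, anti-de Sitter and Euclidean signature are treated together. Write $\mathfrak g=so(d+1)=\mathfrak h\oplus\mathfrak p$, where $\mathfrak h$ is the Lorentz algebra and $\mathfrak p$ is spanned by the translations $P_a$. Let $e^a$ be the background frame, $\iota^a$ the contraction with the dual frame, and $\nabla$ the Lorentz derivative.

Let $Y$ be an irreducible module with highest weight $(y_1,y_2,\dots)$, integer for bosons and half-integer for fermions. A gauge field is a $Y$-valued $p$-form with
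$$
R=DW,\qquad \delta_0W=D\xi,\qquad D=\nabla+e^aP_a,\qquad D^2=0 .\tag{2.1}
$$
We set $n=p+1$, so that $2\le n\le d-2$.

**Covariant forms.** By a module we mean a $\mathfrak g$-module that is a direct sum of finite-dimensional $\mathfrak h$-modules. The linear local functions of a free field form a module, with $P_a$ acting as $\nabla_a$. Covariant $q$-forms with coefficients in a module $N$ make up the space
$$
C^q(N)=(\Lambda^q\mathfrak p^*\otimes N)^{\mathfrak h}.
$$
The operator $D$ makes $C(N)$ a complex. Its cohomology $H(N)$ is the relative Lie algebra cohomology of $N$.

Let $\mathsf C=P^aP_a+\dots$ be the quadratic Casimir, and $c_Z$ its value on an irreducible finite-dimensional module $Z$. On $C(N\otimes Z)$ we write $\nabla_a$ for the action on $N$ and $P_a$ for the action on $Z$. Kuga's identity [13, Ch. II] reads
$$
D\partial+\partial D=\mathsf C_N-c_Z,\qquad \partial=\iota^a(\nabla_a-P_a).\tag{2.2}
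$$
Hence $H(N\otimes Z)=0$ whenever $\mathsf C_N-c_Z$ is invertible. Since $c_Z\ne0$ for non-trivial $Z$, every finite-dimensional $Z$ satisfies
$$
H(N\otimes Z)=H(N)\otimes Z^{\mathfrak g}\qquad\text{if }\mathsf C_N=0 .\tag{2.3}
$$
Taking $N$ trivial gives $H^q(Z)=0$ for $0<q<d$, and $H^0(Z)=Z^{\mathfrak g}$.

**Maxwell fields.** Let $U_0$ be the module generated by an ordinary $n$-form $F$ subject to $dF=0=d{*F}$. Its Lorentz content is the standard one: the hooks with a column of height $\min(n,d-n)$ and a first row of length $k\ge1$, each occurring once. Each hook appears in the derivative of the previous one. If $2n=d$, then $U_0$ splits into a self-dual and an anti-self-dual half.

Only the hook $k=1$ is an exterior form. Therefore $C(U_0)$ is spanned by $F$ and $*F$, and $D$ vanishes on it. Applying (2.2) to $F$ gives $\mathsf C=0$ on $U_0$.

The module $U_0$, or each half of it, is irreducible. Indeed, a non-zero submodule contains all sufficiently long hooks, so the quotient is finite-dimensional. This quotient has zero Casimir and contains no Lorentz scalar, so it vanishes. Since the cohomology is non-zero, Wigner's lemma [13, Ch. I] shows that the infinitesimal character is that of the trivial module.

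**Multiplets of Maxwell fields.** Suppose first that the curvature, now denoted $\mathcal R$, obeys only $D{*\mathcal R}=0$. In a frame of covariantly constant sections $D=d$, so this system consists of $\dim Y$ Maxwell fields. Its gauge-invariant linear functions form the module
$$
\mathcal U=Y^*\otimes U_0,\qquad \mathcal R=\mathrm{id}_Y\otimes F .
$$

We use the following theorem of Kostant, Zuckerman and Bernstein–Gelfand [11]. Let $N$ be an irreducible module with trivial infinitesimal character, and let $Z$ be irreducible and finite-dimensional. Then $Z\otimes N$ is a finite direct sum of submodules with generalised infinitesimal characters $\rho+\mu$, where $\mu$ runs over the weights of $Z$ and $\rho$ is the Weyl vector. The summand belonging to the highest weight is non-zero and irreducible.

The length $|\rho+\mu|$ is maximal only at the highest weight, so the Casimir separates that summand from the others. Consequently
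$$
\mathcal U=U\oplus U^\perp ,\tag{2.4}
$$
where $\mathsf C=c_Y$ on $U$, and $\mathsf C-c_Y$ is invertible on $U^\perp$. The module $U$ is irreducible, or a sum of two irreducible halves if $2n=d$.

Let $R$ be the component of $\mathcal R$ along $U$. The component along $U^\perp$ and its Hodge dual are closed, hence exact by (2.2). Thus
$$
\mathcal R=R+D\eta,\qquad *\mathcal R=*R+D\eta',\tag{2.5}
$$
where $\eta$ and $\eta'$ are gauge-invariant covariant local forms.

**Field equations.** The gauge field of type $(Y,p)$ is defined by
$$
D{*R}\approx0,\qquad D(\iota^aP_aR)\approx0 .\tag{2.6}
$$
The first equation says $\iota^a(\nabla_a+P_a)R\approx0$, and then (2.2) gives $(\mathsf C-c_Y)R\approx-2D(\iota^aP_aR)$. The gauge-invariant linear functions of (2.6) therefore form the module $\mathcal U/(\mathsf C-c_Y)\mathcal U\cong U$. This is the Weyl module of the field.

For $2n\le d$, let $\mathcal W\subset\Lambda^n\mathfrak p^*\otimes Y$ be the sum of the Lorentz components whose first $n$ rows have lengths $y_1+1,\dots,y_n+1$. Appendix A shows that (2.6) is equivalent to
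$$
R\in\mathcal W,\qquad \iota^a\nabla_aR\approx0 .\tag{2.7}
$$
The first condition is the first on-mass-shell theorem. The second says that the Weyl tensors are divergence-free. These are the usual frame-like equations [16, 17, 18]. A field of spin $(s_1,s_2,\dots)$, with a gauge symmetry of depth $t$ in its $p$-th row, has
$$
y=(s_1-1,\dots,s_p-1,\;s_p-t,\;s_{p+1},\dots).
$$
Depth $t=1$ is the massless case. For $2n>d$, equations (2.6) describe the Hodge duals of these fields, because the Maxwell and Casimir equations are both symmetric under $R\leftrightarrow *R$.

## 3. Deformation procedure

**Vertices.** A cubic vertex is a covariant $d$-form $V$, trilinear in $W_1,W_2,W_3$ and finitely many of their derivatives, such that $\delta_0V\approx d(\dots)$. The Levi-Civita tensor is allowed. A vertex is trivial if $V\approx d(\dots)$. Given an action, these are the usual conditions for a consistent deformation and for a field redefinition.

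We treat the three fields as distinct and return to identical fields in Section 4. Each fermion is multiplied by its own anticommuting constant, so that all components may be treated as commuting.

**Reduction to an algebraic complex.** Introduce $Y_i$-valued generators $\vartheta_i$ of degree $p_i$, whose components span $Y_i^*$. Define
$$
\mathcal A=C\big((U_1\oplus Y_1^*)\otimes(U_2\oplus Y_2^*)\otimes(U_3\oplus Y_3^*)\big),\qquad Q=D+\kappa_1+\kappa_2+\kappa_3 .\tag{3.1}
$$
Here $D\vartheta_i=0$, and $\kappa_i$ is the odd derivation that replaces $\vartheta_i$ by $R_i$. We put $\kappa=\sum_i\kappa_i$. The total degree is the form degree plus the degrees of the $\vartheta$'s.

Vertices modulo trivial ones are isomorphic to $H^d(\mathcal A,Q)$, and the vertex is obtained from a cocycle by setting $\vartheta_i=W_i$. The argument is the standard one [14, 19], and we recall its three steps.

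(a) Add to each $W$ its tower of ghosts, of form degrees $p-1,\dots,0$. Let $\widetilde W$ be their sum with $W$, so that $(\gamma+D)\widetilde W=R$ for the BRST differential $\gamma$. We work on shell, with covariant forms that are trilinear in the three towers.

The ghosts obey no equations. Filtering by the number of derivatives on one ghost factor turns $d$ into the Koszul differential. Hence, in positive ghost number, $d$ has no cohomology below form degree $d$. A vertex therefore extends by descent to a $(\gamma+d)$-cocycle of total degree $d$. This cocycle is unique up to coboundaries, and it is a coboundary exactly when the vertex is trivial.

(b) By the Poincaré lemma for formal power series, the $\gamma$-cohomology of the linear functions of one tower has two parts. One is $U$, in ghost number zero. The other is $Y^*$, in ghost number $p$, represented by the undifferentiated zero-form ghost.

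(c) The substitution $\vartheta_i\mapsto\widetilde W_i$ intertwines $Q$ with $\gamma+d$. Filter both complexes by form degree. By (b) and the Künneth formula, the substitution is an isomorphism on the cohomology of the leading differentials. The filtration is finite, so it is an isomorphism on the full cohomology.

**Abelian vertices.** Expand a cocycle as $\omega=\omega_3+\omega_2+\omega_1+\omega_0$, where $\omega_k$ contains $k$ factors $\vartheta$. The cocycle condition is
$$
D\omega_3=0,\qquad D\omega_2+\kappa\omega_3=0,\qquad D\omega_1+\kappa\omega_2=0 .\tag{3.2}
$$
The remaining equation has form degree $d+1$ and is empty. The abelian vertices are those having a representative with $\omega_3=\omega_2=0$. They read
$$
V=V_0+\sum_iW_i\wedge J_i,\qquad DJ_i\approx0,\tag{3.3}
$$
with $V_0$ and $J_i$ built from curvatures and their derivatives.

**The Yang–Mills vertex.** For three one-forms and an invariant $f$, set
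$$
\omega_f=f(*R_1\,\vartheta_2\vartheta_3+*R_2\,\vartheta_3\vartheta_1+*R_3\,\vartheta_1\vartheta_2),
$$
where $f$ contracts the fibre indices as in (1.1). The field equations give $D\omega_f=0$, while
$$
\kappa\omega_f=(-1)^d\sum_{\rm cyc}f\big((*R_1\wedge R_2-*R_2\wedge R_1)\,\vartheta_3\big)=0 .\tag{3.4}
$$
Thus (1.1) is a vertex for every $f$.

## 4. Non-abelian deformations

To solve (3.2) we need the cohomology that is linear in the curvatures, and two classes that are bilinear in them.

**Lemma 1.** *For every finite-dimensional module $Z$, the forms $\varphi(R)$ and $\varphi(*R)$, with $\varphi\in\mathrm{Hom}_{\mathfrak g}(Y,Z)$, give an isomorphism*
$$
H(U\otimes Z)\cong\mathrm{Hom}_{\mathfrak g}(Y,Z)\otimes\mathrm{span}(F,*F).
$$

*Proof.* By (2.3), $H(\mathcal U\otimes Z)=(Y^*\otimes Z)^{\mathfrak g}\otimes H(U_0)$. Its classes are represented by $\varphi(\mathcal R)$ and $\varphi(*\mathcal R)$. By (2.5), these are cohomologous to $\varphi(R)$ and $\varphi(*R)$, which lie in the direct summand $C(U\otimes Z)$. That summand therefore carries all the cohomology. ∎

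**Lemma 2.** *Let $f$ and $h$ be invariant trilinear forms. Regard $f(*R_1\wedge R_2)$ and $h(R_1\wedge R_2)$ as elements of $C(U_1\otimes U_2\otimes Y_3^*)$, and keep only those of degree at most $d$. If their sum is exact, then the trilinear forms that were kept vanish.*

*Proof.* If the sum is exact, it is exact in the larger complex $C(\mathcal U_1\otimes\mathcal U_2\otimes Y_3^*)$. There (2.5) allows us to replace $R_i$ by $\mathcal R_i$, which gives
$$
f\otimes(*F_1\wedge F_2)+h\otimes(F_1\wedge F_2).
$$
This lies in the direct summand $(Y_1^*\otimes Y_2^*\otimes Y_3^*)^{\mathfrak g}\otimes C(U_{0,1}\otimes U_{0,2})$, where $U_{0,i}$ are the two Maxwell modules. Appendix B shows that $*F_1\wedge F_2$ and $F_1\wedge F_2$, when of degree at most $d$, are linearly independent in the cohomology of the second factor. ∎

We now take an arbitrary cocycle $\omega$ and simplify it by adding coboundaries. Put $P=p_1+p_2+p_3$ and $\Theta=\vartheta_1\vartheta_2\vartheta_3$. Below, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$.

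**Terms with three connections.** The coefficient of $\omega_3$ is a closed form of degree $d-P<d$ with values in a finite-dimensional module. If $P<d$, it is exact by (2.3) and can be removed. If $P=d$, then $\omega_3=h(\Theta)$ with $h$ invariant. The second equation of (3.2) then requires $h(R_1)$ to be exact, so $h=0$ by Lemma 1. If $P>d$, there is no such term. We may therefore assume $\omega_3=0$.

**Terms with two connections.** Now $\omega_2$ is $D$-closed. By Lemma 1 it can be brought to the form
$$
\omega_2=\sum_i f_i(*R_i\,\vartheta_j\vartheta_l)+\sum_ih_i(\kappa_i\Theta),\tag{4.1}
$$
with invariant $f_i$ and $h_i$. Counting degrees shows that $f_i$ can occur only if
$$
p_j+p_l=p_i+1,\tag{4.2}
$$
and that the $h_i$ can occur only if $P=d-1$.

The last equation of (3.2) requires $\kappa\omega_2$ to be $D$-exact. Its parts containing $\vartheta_1$, $\vartheta_2$ and $\vartheta_3$ lie in different direct summands, so each must be exact. The part containing $\vartheta_l$ has form degree $d+1-p_l\le d$, and Lemma 2 applies to it. The $h_i$ contribute
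$$
\sum_{a<b}(h_b-h_a)(\kappa_a\kappa_b\Theta),\tag{4.3}
$$
where $\kappa_a\kappa_b\Theta$ equals $\pm R_a\wedge R_b$ times the remaining $\vartheta$.

**Fields of higher degree.** Suppose that not all $p_i$ equal one, and that (4.2) holds for $i=1$. Then $p_2\ge2$ or $p_3\ge2$. After relabelling we may take $p_3\ge2$. Condition (4.2) cannot also hold for $i=2$, since adding the two conditions gives $p_3=1$. The coefficient of $\vartheta_3$ in $\kappa\omega_2$ is therefore
$$
\pm f_1(*R_1\wedge R_2)\pm(h_2-h_1)(R_1\wedge R_2).
$$
Lemma 2 gives $f_1=0$. The same argument disposes of $f_2$ and $f_3$.

By (4.3) and Lemma 2, all $h_i$ equal one form $h$. Then $\omega_2=Q\,h(\Theta)$ is a coboundary, and the vertex is abelian. This proves part 1.

**Three one-forms.** All three $f_i$ are now allowed, and the $h_i$ occur only for $d=4$. As in (3.4), the coefficient of $\vartheta_3$ is
$$
(-1)^d(f_1-f_2)(*R_1\wedge R_2)\pm(h_2-h_1)(R_1\wedge R_2).
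$$
Lemma 2 and its cyclic images give $f_1=f_2=f_3=f$ and $h_1=h_2=h_3=h$. The $h$-terms again form the coboundary $Q\,h(\Theta)$. Hence every vertex is equivalent to $V_f$ plus an abelian vertex.

It remains to show that $V_f$ is not abelian when $f\ne0$. Suppose that $\omega_f-Q\chi$ has no terms with two or three $\vartheta$'s. Then
$$
D\chi_3=0,\qquad \omega_f=D\chi_2+\kappa\chi_3 .
$$
The coefficient of $\chi_3$ has form degree $d-4$. For $d>4$ it is exact by (2.3), so $\kappa\chi_3$ is $D$-exact. For $d=4$ we have $\chi_3=h(\Theta)$, and $\kappa\chi_3$ contains only the classes $h(R_i)$. By Lemma 1 these are independent of the classes $f(*R_i)$. In both cases Lemma 1 gives $f=0$. This proves part 2.

**Identical fields.** Let $K$ be the direct sum of the modules of all one-form fields in a system, including colour copies. The cubic vertices of the system are the permutation-invariant trilinear vertices of three copies of it. Exchanging two copies in (1.1) transposes $f$ and changes its sign. The space of non-abelian vertices is therefore
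$$
(\Lambda^3K^*)^{\mathfrak g},\tag{4.4}
$$
where the exterior power is graded, with the fermionic modules counted as odd.

## 5. The gauge algebra and the invariant-norm condition

Let $S_0[\phi]$ be any covariant local quadratic action whose equations and gauge symmetries differ from (2.1) and (2.6) only by auxiliary and Stueckelberg fields. Such changes preserve the local BRST cohomology [14], and hence the vertices. Examples for symmetric bosons of any depth are given in [16, 20]. A complex field is accompanied in $S_0$ by its conjugate.

The forms $W$ and $\xi$ are then local linear expressions in $\phi$ and in the gauge parameters $\varepsilon$, with $\delta_0W=D\xi$. Let $E$ denote the Euler–Lagrange forms of $S_0$. A vertex $V$ determines a deformation $\delta_1$ and a lowest-order bracket through
$$
\delta_{0,\varepsilon}V+E\cdot\delta_{1,\varepsilon}\phi+dj_\varepsilon=0,\tag{5.1}
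$$
$$
\delta_{0,\varepsilon}\delta_{1,\varepsilon'}\phi-\delta_{0,\varepsilon'}\delta_{1,\varepsilon}\phi=\delta_{0,[\varepsilon,\varepsilon']}\phi .\tag{5.2}
$$
Signs are graded for fermions.

**Abelian vertices do not deform the algebra.** For (3.3), $\delta_0V$ equals $\sum_i\pm\,\xi_i\wedge DJ_i$ up to a total derivative. Each $DJ_i$ is bilinear in gauge-invariant linear expressions and vanishes on shell. It is therefore a sum of products of a derivative of $E$ with a gauge-invariant factor. Thus $\delta_1\phi$ can be chosen to depend on the fields only through gauge invariants, and the left-hand side of (5.2) vanishes.

**The bracket of Killing parameters.** We now restrict to one-form fields. The Noether identities give $E\cdot\delta_{0,\varepsilon}\phi=dn_\varepsilon$, with $n_\varepsilon$ linear in $E$ and its derivatives. Apply $\delta_{0,\varepsilon}$ to (5.1) written for $\varepsilon'$, and antisymmetrise. The off-shell algebraic Poincaré lemma then gives
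$$
n_{[\varepsilon,\varepsilon']}+\delta_{0,\varepsilon}j_{\varepsilon'}-\delta_{0,\varepsilon'}j_\varepsilon+d\mu(\varepsilon,\varepsilon')=0,\tag{5.3}
$$
where $\mu$ is a $(d-2)$-form linear in the fields. On shell, $j$ and $\mu$ are the first two descendants of $V$.

Let $\varepsilon$ and $\varepsilon'$ be Killing parameters, that is, parameters with $\delta_0\phi=0$. They correspond to covariantly constant $\xi$, and so to elements of $K$. By (5.2), their bracket is again a Killing parameter, and (5.3) becomes
$$
n_{[\varepsilon,\varepsilon']}+d\mu(\varepsilon,\varepsilon')=0 .\tag{5.4}
$$
The descendant $\mu$ can also be read off from the total cocycle. An abelian cocycle has no term quadratic in the ghosts. A coboundary contributes only an exact form when the ghosts are Killing. For a vertex in the class $f$ we thus have
$$
\mu(\varepsilon,\varepsilon')\approx\pm f(*R,\varepsilon,\varepsilon')+d(\dots),\tag{5.5}
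$$
with one overall sign fixed by conventions.

No non-zero component of $*R$ along a covariantly constant section is exact on shell. To see this, let $a$ be a Coulomb potential with unit flux through a sphere $S^{d-2}$, and let $v$ be a covariantly constant section. Then $va$ solves the multiplet equations near the sphere. By (2.5), $W=va-\eta$ solves (2.6), and
$$
\oint *R=\oint *\mathcal R=v .\tag{5.6}
$$

If the bracket vanished, (5.4) would make $\mu$ closed off shell, and hence exact. By (5.5) and (5.6), this forces $f=0$. A vertex with $f\neq0$ therefore deforms the gauge algebra, whatever redefinitions are made.

**The invariant norm.** For a Killing parameter $\varepsilon$, define $q_\varepsilon$ by $n_\varepsilon+dq_\varepsilon=0$. For irreducible gauge symmetries, the map $\varepsilon\mapsto q_\varepsilon$ is an isomorphism from $K$ onto the on-shell closed $(d-2)$-forms linear in the fields, modulo on-shell exact ones [14, 21].

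By (5.6), the components of $*R$ embed $K^*$ in the same space, and by dimension they span it. So $q_\varepsilon$ is equivalent to $B(\varepsilon,*R)$ for a non-degenerate invariant bilinear form $B$ on $K$, which depends only on $S_0$. Comparing (5.4) with (5.5), and absorbing the overall sign in $B$, we obtain
$$
B([\varepsilon,\varepsilon'],\varepsilon'')=f(\varepsilon,\varepsilon',\varepsilon'') .\tag{5.7}
$$
This proves part 3.

Together with (4.4), this shows that an invariant bracket on $K$ comes from a cubic vertex if and only if $B([\cdot,\cdot],\cdot)$ is totally graded-antisymmetric. The invariant-norm condition, obtained in [3] within the Fradkin–Vasiliev ansatz, is thus necessary and sufficient among all local vertices.

## 6. Partially-massless fields

A symmetric boson of spin $s_i$ and depth $1\le t_i\le s_i$ has $Y_i=(s_i-1,s_i-t_i)$, a diagram with $b_i=2s_i-t_i-1$ boxes. Put
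$$
k_i=\tfrac12(b_j+b_l-b_i).
$$
Let $\nu(s,t)$ be the number of integer triples $(m_1,m_2,m_3)$ such that, for every $i$,
$$
0\le m_i\le k_i,\qquad m_i\equiv k_i \pmod 2,\qquad |m_j-m_l|\le t_i-1\le m_j+m_l .\tag{6.1}
$$
In particular, $\nu=0$ unless all $k_i$ are non-negative integers.

**Corollary.** *For three distinct fields, the number of parity-even non-abelian vertices is*
$$
\nu(s,t)\quad(d\ge5),\qquad\qquad \nu(s,t)-\nu(s-2,t)\quad(d=4).\tag{6.2}
$$
*In the last term all three spins are lowered by two, and the term is omitted if some $s_i-t_i<2$. For $d\ge6$ there are no parity-odd non-abelian vertices.*

*Proof.* The map $f\mapsto V_f$ commutes with reflections, so parity-even vertices correspond to $O(d+1)$ invariants. We count these by the classical argument behind the Newell–Littlewood formula [22].

For $d+1\ge5$, the polynomials in two vectors are the tensor product of the polynomials in their three scalar products with $\bigoplus_yY_y\otimes S_y(\mathbb C^2)$. Here $y$ runs over two-row diagrams, and $S_y$ is the corresponding $GL(2)$ module.

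Take three pairs of vectors. For $d+1\ge6$, their $O(d+1)$ invariants are freely generated by the scalar products. In the $GL(2)^3$ character we cancel the nine products taken within a pair. The four products between pairs $j$ and $l$ generate $\bigoplus_\alpha S_\alpha\otimes S_\alpha$. Counting boxes shows that $\alpha$ must have $k_i$ of them, and we call the difference of its row lengths $m_i$. The Clebsch–Gordan rule for each $GL(2)$ then gives (6.1).

For $d+1=5$ there is a single relation, the Gram determinant of the six vectors. It has weight $(2,2)$ for each $GL(2)$, which gives the subtraction in (6.2). For $d+1\ge7$, no Levi-Civita tensor can be saturated by six vectors. ∎

**Examples.**

- For massless fields with $s\le s'\le s''<s+s'$, all $m_i$ coincide and $\nu=\lfloor (s+s'-s''-1)/2\rfloor+1$. This is the result of [3]. In $d=4$, exactly one parity-even vertex survives.
- Three fields of maximal depth have one parity-even non-abelian vertex if the numbers $s_i-1$ have an even sum and obey the triangle inequalities. Otherwise they have none. In particular, partially-massless spin-two fields have none among themselves.
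- Three distinct fields with $s=4$ and $t=3$ have four parity-even non-abelian vertices.
- Two fields of type $(s,t)$ and a graviton have $m_1=m_2=1$ and $m_3\in\{t-2,t\}$. For $1<t<s$ there are thus two parity-even non-abelian vertices. Up to normalisation, only one combination acts on $Y$ through the generators of $\mathfrak g$, in agreement with the uniqueness of minimal coupling found in [3].

The fermionic case can be checked against [8]. The vector of $so(5)$ occurs once in the product of two spinors, in its antisymmetric part. By (4.4), a partially-massless spin-two field in $d=4$ has no non-abelian vertex with a single gravitino taken twice, and exactly one with two different gravitini. This is the coupling found there.

## 7. Conclusions

Every gauge field considered here is a direct summand of a multiplet of Maxwell fields, and the complementary summand has no cohomology with finite-dimensional coefficients. As a result, non-abelian cubic vertices exist only among one-form connections. They are the Yang–Mills vertices (1.1), with one coupling for each invariant three-form on the space of Killing parameters.

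The classification uses only the free field equations. We have not constructed free actions for general mixed-symmetry fields, and Section 5 applies to any action that describes them. We have also not counted the abelian vertices or addressed quartic consistency. At quartic order the bracket (5.7) must satisfy the Jacobi identity. When it does and $B$ is graded-symmetric, the Yang–Mills theory of the full Maxwell multiplet is consistent to all orders on the fixed background. It contains, however, the additional fields of $U^\perp$, and whether these can be decoupled remains open.

## Appendix

### A. The first on-mass-shell theorem

Let $2n\le d$. Every Lorentz component $a$ of $Y$ has $|a_j|\le y_j$ for $j\le n$. A weight of $\Lambda^q\mathfrak p^*$ has at most $q$ non-zero entries, each equal to $\pm1$. A component $c$ of $\Lambda^q\mathfrak p^*\otimes Y$ therefore has $|c_j|\le y_j+1$ for $j\le n$, and $|c_j|>y_j$ for at most $q$ of these rows.

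It follows that $\Lambda^p\mathfrak p^*\otimes Y$ shares no component with $\mathcal W$. The Lorentz-equivariant map $\iota^aP_a$ therefore vanishes on $\mathcal W$, and (2.7) implies (2.6).

Thus (2.7) defines a quotient of $U$. By irreducibility, the converse follows once we exhibit a non-zero solution of (2.7), with one of each duality when $2n=d$. Use the hyperbolic metric $z^{-2}(dz^2+dx^2)$, with $x\in\mathbb R^{d-1}$, and the ambient embedding
$$
X=z^{-1}(1,\;z^2+x^2,\;x),\qquad X^2=-X^+X^-+X^iX^i=-1 .
$$
Set $u_j=x^{2j-1}+ix^{2j}$ for $j\le n$, except that $u_n=x^{d-1}\pm iz$ when $2n=d$.

The gradients of the $u_j$ are null and mutually orthogonal. As ambient vectors they span a flag that depends only on $u$. Indeed, with $\zeta_j=\mathbf e_{2j-1}+i\mathbf e_{2j}$, the gradient of $u_j$ is proportional to $(0,2u_j,\zeta_j)$. The exceptional gradient is proportional, modulo the others, to
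$$
\Big(1,\;u_n^2,\;u_n\mathbf e_{d-1}+\tfrac12\sum_{j<n}u_j\bar\zeta_j\Big).
$$

Consider the subspace of $Y$ annihilated by the nilradical of the stabiliser of this flag. Choose a non-zero vector $v(u)$ in it, depending holomorphically on $u$. In the frame where $D=d$, put
$$
R=v(u)\,du_1\wedge\dots\wedge du_n .
$$
This form is closed. It is co-closed because the $du_j$ are orthogonal to one another and, for $2n<d$, to $dz$.

The flag is tangent to the hyperboloid, so a torus adapted to it can be chosen inside the Lorentz algebra at each point. The first $n$ weights of $R$ are then $y_1+1,\dots,y_n+1$. By the bounds above, this forces $R\in\mathcal W$. Hence $\iota^aP_aR=0$, and co-closure gives $\iota^a\nabla_aR=0$.

### B. Products of Maxwell fields

We show that $*F_1\wedge F_2$ and $F_1\wedge F_2$, when of degree at most $d$, are linearly independent in $H(U_{0,1}\otimes U_{0,2})$. Let $X=\alpha F_1+\beta\,{*F_1}$ be a non-zero combination of definite degree $a$. We must show that $X\wedge F_2$ is not exact if $a+n_2\le d$.

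**Top degree.** If $a+n_2=d$, both Maxwell modules are isomorphic to one module $U_0$. The coefficient of the volume form in $X\wedge F_2$ is a non-zero Lorentz-invariant element $b$ of the tensor square of the lowest hook.

The coefficient of an exact $d$-form lies in $\mathfrak p\cdot(U_0\otimes U_0)$, so it is annihilated by every $\mathfrak g$-invariant bilinear form. Some Lorentz-invariant bilinear form on the lowest hook is non-zero on $b$. It suffices to extend that form to a $\mathfrak g$-invariant form on $U_0$.

Let $U_0^\vee$ be the direct sum of the duals of the Lorentz components of $U_0$. The complex $C^q(U_0^\vee)$ is dual to $C^{d-q}(U_0)$, with transposed differential. Its differential therefore vanishes. The chosen bilinear form defines an $n$-form in $C(U_0^\vee)$, and this form automatically obeys Maxwell's equations. Since those equations are the defining relations of $U_0$, we obtain a module map $U_0\to U_0^\vee$, which is the required extension.

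**Lower degree.** Let $a+n_2<d$. The statement is algebraic, so we may test it in hyperbolic space. Embed $\Sigma=S^a\times S^{n_2}$ in a ball, and let $T$ be a closed tubular neighbourhood of $\Sigma$.

On a compact oriented Riemannian manifold with boundary, every de Rham class contains a form that is both closed and co-closed [23]. Choose such forms $H$ and $H'$ on $T$, representing the unit volume classes of the two spheres. Then
$$
\int_\Sigma H\wedge H'=1 .
$$
Take $F_2=H'$. If $2a\ne d$, choose $F_1$ so that $X=H$.

If $2a=d$, the self-dual and anti-self-dual parts of $H$ are separately closed. At least one of them has a non-zero integral against $H'$. Reflecting the whole configuration exchanges the two dualities, so either duality can be arranged. The map $F_1\mapsto X$ is a non-zero multiple of the identity on at least one duality, and we take $F_1$ of that type.

In every case we have solutions near $\Sigma$ with $\int_\Sigma X\wedge F_2\ne0$. The exterior derivative of a local form built from $F_1$ and $F_2$ would integrate to zero. Hence $X\wedge F_2$ is not exact.
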